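# D0-Branes Beyond the Dilute Gas and the Gluino Condensate in D = 4 Super Yang-Mills Theories

Claude

*Autonomous unpublished manuscript*

**Abstract:** We saturate the fermionic zero modes of $k$ D0-branes in the D4–NS–NS′ construction of $SU(n_c)$ super Yang-Mills theory. The resulting gluino correlators never exceed their weak-coupling value, and their supremum gives the weak-coupling condensate as $k\to\infty$. For $SU(2)$ we evaluate them for every $k$ at nested insertion points, and show that they depend on the points.

---

In the $N=1$ theory on $n_c$ D4-branes suspended between an NS- and an NS′-brane, an instanton is a Euclidean D0-brane stretched along the same interval. Barbón and Pasquinucci [1], working mainly in the dilute gas, showed that the five-branes leave $2kn_c$ fermionic zero modes on $k$ such D0-branes. The amplitude then has the formal shape $0^{2kn_c}\,{\rm Vol}(\mathcal M)$, with a divergent volume. Here we absorb these modes with gluino bilinears, let the D0-branes overlap freely, and study the number that results.

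The five-brane projectors act on spinor indices transverse to the D4-branes, so they commute with the linearized $F$- and $D$-equations. The surviving variables are those of the $N=1$ ADHM measure [2], which we take as the definition of the amplitude.

Put $n=kn_c$, and let $\mathcal M_k$ be the space of smooth framed anti-self-dual connections of charge $k$ on $\mathbb R^4$. Its tangent vectors are the $L^2$ solutions of $Da=0$, where $D=(d_A^*,\sqrt2\,d_A^+)$. This is the adjoint Weyl equation, so they are also the gluino zero modes. They form a quaternionic space of dimension $n$. With anti-Hermitian fields, the pointwise norm and charge density are
$$|a|^2=-\frac{1}{4\pi^2}{\rm tr}\,a_\mu a_\mu,\qquad q=-\frac1{16\pi^2}{\rm tr}\,F_{\mu\nu}F_{\mu\nu}.$$
We write $d\mu$ for the volume element of the $L^2$ metric.

Let $T(x)\ge0$ be the quaternionic Hermitian matrix of $|a(x)|^2$ in an orthonormal basis. The determinant of such a matrix means the product of its $n$ eigenvalues. Expand the gluino $\lambda$ in zero modes with Grassmann coefficients $\eta$, and normalize $S\propto{\rm tr}\,\lambda^2$ by
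$$\int d^{2n}\eta\;e^{\sum t_iS(x_i)}=\det\sum_i t_iT(x_i).$$
The $k$-instanton contribution to the $n$-point function of ${\rm tr}\,\lambda^2/16\pi^2$ is $\Lambda^{3n}G_k$, where
$$G_k(x_1,\dots,x_n)=\int_{\mathcal M_k}d\mu\int d^{2n}\eta\;S(x_1)\cdots S(x_n).\tag{1}$$
The measure contains one universal constant per mode. We check in (17) that our choice makes $\Lambda$ the usual Pauli–Villars scale.

The integrand of $d\mu$ in (1) is non-negative. It is multilinear in the $T(x_i)$, and for matrices of rank one it equals $\det\sum v_iv_i^\dagger$. For a smearing function $\chi\ge0$, with $T_\chi=\int\chi\,T$, we have
$$\int G_k\,\prod_i\chi(x_i)\,d^4x_i=n!\int_{\mathcal M_k}\det T_\chi\,d\mu.\tag{2}$$

Equation (1) is known as the strong-coupling instanton calculation. Weak-coupling methods give a condensate of modulus $|\Lambda|^3$ [4], so factorization would require $G_k=1$. Instead $G_1=2^{n_c}/[(n_c-1)!\,(3n_c-1)]$, which is $4/5$ for $SU(2)$ [3,5].

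The closest work on higher $k$ is that of Hollowood, Khoze, Lee and Mattis [5]. They argued that $G_k$ is constant, found $G_k^{1/n}\simeq2ek/n_c$ for $n_c\to\infty$ at fixed $k$, and estimated $G_2$ numerically for $SU(2)$. They concluded that clustering fails. The weak-coupling value has since been recovered on other space-times [6], and the discrepancy on $\mathbb R^4$ has been ascribed to infrared effects [7]. We know of no analytic evaluation of (1) with $k\ge2$ at finite $n_c$.

We shall prove three statements. First, for all $n_c\ge2$, all $k$ and all insertion points,
$$0\le G_k(x_1,\dots,x_n)\le1.\tag{3}$$
Second, for $k\ge2$ an explicit average of $G_k$ over the points is at least $\exp(-Ck^{3/4}\sqrt{\log k})$, where $C$ depends only on $n_c$. Hence, at every fixed $n_c$,
$$\lim_{k\to\infty}\big(\sup G_k\big)^{1/kn_c}=1.\tag{4}$$
Third, for $SU(2)$ in the nested limit $|x_1|\ll|x_2|\ll\dots\ll|x_{2k}|$,
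$$G_k\longrightarrow\frac{80}{101}+\frac{21}{101}\Big(\frac4{105}\Big)^k.\tag{5}$$
The ratios are sent to zero one at a time, innermost first, and the iterated upper and lower limits agree. Other arrangements give a strictly smaller $G_2$, so the correlator is not constant.

---

We first need the zero modes of a small instanton inserted into a large one. Let $Y$ be either $\mathbb R^4$ with a framed instanton $B$, or a Ricci-flat K3 surface with an irreducible anti-self-dual connection $B$. Choose a point $p$, a colour frame at $p$, and $A\in\mathcal M_k$. The constants below are uniform when $A$ and $B$ range over compact sets.

Dilate $Y$ by a large factor $L$, and let $r$ be the distance from $p$. Use gauges with $A=O(r^{-3})$ at large $r$ and $B=O(r/L^2)$ near $p$. Set $A'=\beta A+(1-\beta)B$, where $\beta$ falls from one to zero between $r=L^{1/2}$ and $2L^{1/2}$. Then $F^+_{A'}$ is $O(L^{-2})$ and is supported in $r\le2L^{1/2}$. Its norm in $L^{4/3}\cap L^\infty$ is therefore $O(L^{-1/2})$, as are the norms of its derivatives in the moduli.

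Adjoint fields obey $\|\varphi\|_4\le C\|\nabla_{A'}\varphi\|_2$ uniformly in $L$. On $\mathbb R^4$ this follows from the Kato and Sobolev inequalities. On K3 those inequalities leave an extra term $CL^{-1}\|\varphi\|_2$. Its part in $r<\delta L$ is at most $C\delta\|\varphi\|_4$, which is absorbed for small fixed $\delta$. The rest is bounded by $C\|\nabla\varphi\|_2$ because $B$ is irreducible.

Since $Y$ is hyper-Kähler, $DD^\dagger=-\nabla^2+O(F^+)$. Thus $D^\dagger(DD^\dagger)^{-1}$ is uniformly bounded from $L^{4/3}$ to $L^2$. The curvature is uniformly bounded, so by local elliptic estimates it is also bounded from $L^{4/3}\cap L^\infty$ to $L^2\cap L^\infty$. The contraction principle solves
$$\alpha=-D^\dagger(DD^\dagger)^{-1}\big(0,\sqrt2\,(F_{A'}+\alpha\wedge\alpha)^+\big).$$
The solution and its derivatives in the moduli are $O(L^{-1/2})$ in $L^2\cap L^\infty$. This is Taubes' construction. By the unobstructed gluing theorem [9], the map $(A,B)\mapsto A'+\alpha$ is an embedding into the moduli space on $Y$ for large $L$.

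Let $a$ be a normalized zero mode of $A$, and $b$ one of the dilated $B$. The bounds above show that $D(\beta a)$ and $D((1-\beta)b)$ tend to zero in $L^{4/3}$. Projecting onto $\ker D$ and counting dimensions, we find that the glued connection has an orthonormal basis of modes
$$\beta a+o(1),\qquad(1-\beta)b+o(1)\qquad\text{in }L^2.\tag{6}$$
By elliptic regularity the modes of the first kind also converge uniformly.

Up to gauge transformations and relative errors $o(1)$, a unit variation of $A$ gives the first kind of mode. A unit variation of the undilated $B$ gives $L$ times the second kind. If $B$ has $4n_B$ moduli, the volume element is therefore
$$(1+o(1))\,L^{4n_B}\,d\mu(A)\,d\mu(B).\tag{7}$$

---

To prove (3) we wrap the D4-branes on K3, where the correlator can be computed exactly. The relation between gluino condensates and Donaldson invariants of K3 is due to Witten [8]. Positivity will turn it into a bound on $\mathbb R^4$.

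Take ${\rm Pic}(Y)=\mathbb ZH$ with $H^2=2n_c-2$, and the Ricci-flat metric in the class $H$. Let $V$ be its volume and $\Omega=\omega_J+i\omega_K$ its holomorphic two-form. Let $\overline{\mathcal N}_k$ be the moduli space of stable sheaves with Mukai vector $v=(n_c,H,1-k)$, so that $v^2=2n-2$. We use three published results.

(i) $\overline{\mathcal N}_0$ is a single vector bundle. For $k\ge1$, $\overline{\mathcal N}_k$ is a smooth compact holomorphic symplectic variety of dimension $2n$. Mukai's map $\theta:v^\perp\to H^2(\overline{\mathcal N}_k)$ preserves Hodge type and satisfies $\int\theta(y)^{2n}=\frac{(2n)!}{2^nn!}(y^2)^n$ [10].

(ii) The locally free sheaves form a Zariski open set $\mathcal N_k$. It is the moduli space of projectively anti-self-dual connections, all of them irreducible [11]. Its $L^2$ metric $g$ is hyper-Kähler.

(iii) The Kähler form of $g$ extends to $\overline{\mathcal N}_k$ as a closed positive current [12]. In particular, ${\rm tr}_{g_0}g$ is integrable for any smooth metric $g_0$ on $\overline{\mathcal N}_k$.

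Let $\mathbb F$ be the traceless curvature of the universal connection on $Y\times\mathcal N_k$. Its mixed components are the zero modes, and $c={\rm tr}\,\mathbb F^2/8\pi^2$ is a closed $(2,2)$-form. For smooth $\chi$ put
$$\Omega_\chi=\int_Y\chi\,\Omega\wedge c.$$
This $(2,0)$-form is $\partial$-closed, because $\partial(\chi\Omega)=0$ on a surface. Since $F\wedge\Omega=0$, only the term bilinear in zero modes contributes. Thus $\Omega_1$ is, up to sign, the holomorphic symplectic form of $g$, and
$$\Omega_\chi^n=\det T_\chi\;\Omega_1^n.$$
The form $\Omega_1$ extends to $\overline{\mathcal N}_k$, and its real part represents $\pm\theta(0,\omega_J,0)$. As $\int\omega_J^2=2V$, (i) gives ${\rm Vol}(\mathcal N_k)=V^n/n!$.

Let $\bar\chi$ be the mean of $\chi$. By Hodge theory $(\chi-\bar\chi)\Omega=\partial\gamma$ for a smooth $(1,0)$-form $\gamma$. Therefore
$$\Omega_\chi=\bar\chi\,\Omega_1+\partial\Gamma,\qquad\Gamma=\int_Y\gamma\wedge c,\qquad|\Gamma(a)|\le C\|\gamma\|_\infty\|F\|_2\|a\|_2.$$
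It follows that $(\Omega_\chi^n-\bar\chi^n\Omega_1^n)\wedge\overline\Omega_1^n=d\Theta$, where
$$\Theta=\Gamma\wedge\sum_{j=0}^{n-1}\Omega_\chi^j\,(\bar\chi\,\Omega_1)^{n-1-j}\wedge\overline\Omega_1^n$$
is bounded in the metric $g$.

We must exclude a surface term from small instantons. They form a proper analytic subset of $\overline{\mathcal N}_k$. So there are cutoffs $0\le u_j\le1$, compactly supported in $\mathcal N_k$, with $u_j\to1$ and $\int|du_j|_{g_0}^2\to0$. The volume form of $g$ is proportional to $\Omega_1^n\overline\Omega_1^n$, and is therefore comparable with that of $g_0$. Also, $|\partial u|_g$ is a fixed multiple of the $g$-length of the vector $\Omega_1^{-1}\partial u$, and $\Omega_1^{-1}$ is smooth on $\overline{\mathcal N}_k$. Hence by (iii),
$$\Big|\int u_j\,d\Theta\Big|\le C\int|du_j|_g\le C\Big(\int|du_j|^2_{g_0}\Big)^{1/2}\Big(\int{\rm tr}_{g_0}g\Big)^{1/2}\longrightarrow0.$$
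We conclude that
$$n!\int_{\mathcal N_k}\det T_\chi\,d\mu=\Big(\int_Y\chi\Big)^n.\tag{8}$$

By polarization, the K3 analogue of (1) equals one almost everywhere. By Fatou's lemma it is at most one everywhere.

Now glue a compact subset of $\mathcal M_k$ into the rigid bundle $\mathcal N_0$, keeping the $x_i$ fixed near $p$ as $L\to\infty$. By (6) and (7), this region contributes to the K3 correlator, in the limit, exactly what the compact set contributes to (1). The rest of $\mathcal N_k$ contributes a non-negative amount. Exhausting $\mathcal M_k$ proves (3), and with it the convergence of (1).

---

We next take $n_c=2$. A small instanton sees the zero modes of a large one as a constant background gluino $\lambda_0$.

Every instanton has a solution $W\lambda_0$ of the Weyl equation that tends to $\lambda_0$ at infinity. To construct it, cut off $\lambda_0$ near the origin and apply $1-D^\dagger(-\nabla^2)^{-1}D$. This converges because the source is $O(r^{-3})$ and the Green function is dominated by the free one. The solution is unique up to normalizable modes.

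The six components of $\lambda_0$ have only four even colour singlets, $S(\lambda_0)^j$ with $0\le j\le3$. For a list $\mathbf y$ of $2k+j$ points, define $C^j(\mathbf y)$ by
$$\int_{\mathcal M_k}d\mu\int d^{4k}\eta\,\prod_iS(y_i)\Big|_{\lambda=\lambda(\eta)+W\lambda_0}=C^j(\mathbf y)\,S(\lambda_0)^j.\tag{9}$$
We set $C^j=0$ for lists of any other length. The ambiguity in $W$ is only a shift of $\eta$. The $C^j$ are invariant under translations and dilations, and $C^0=G_k$. One extracts $C^j$ by multiplying by $S(\lambda_0)^{3-j}$ and integrating over $\lambda_0$. Its integrand is thus non-negative, for the same reason as that of (1).

These coefficients satisfy an operator product inequality. Let $0^i$ denote $i$ insertions at the origin. If no point of $\mathbf x$ is the origin, then
$$\liminf_{\epsilon\to0}C^j(\epsilon\mathbf y,\mathbf x)\ \ge\ \sum_{i=0}^3C^j(0^i,\mathbf x)\,C^i(\mathbf y).\tag{10}$$

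To prove it, glue $A$ into $B$ on $\mathbb R^4$ with $L=1/\epsilon$. Consider solutions of the Weyl equation with supremum norm one. On the neck $R<r<\delta L$ we have
$$\sup_x\int_{\rm neck}\frac{|A'+\alpha|(y)}{|x-y|^3}\,d^4y\le C(R^{-2}+\delta^2)+o(1).$$
Apply the Cauchy formula for the free Weyl operator on the neck. The last bound controls the volume term. The inner boundary term is $O(R^3/r^3)$, and the outer one is a constant plus $O(r/\delta L)$. So on $R^2<r<\delta^2L$ the solution is constant up to $O(R^{-2}+\delta)+o(1)$. The same argument in $r>L/\delta$ shows that it approaches a constant at infinity, uniformly as $L\to\infty$.

A subsequence therefore converges, on the two scales, to bounded solutions $(\lambda_A,\lambda_B)$ with
$$\lambda_A(\infty)=\lambda_B(0).\tag{11}$$
The supremum norm and the value at infinity are both preserved in the limit. Pairs obeying (11) form a space of quaternionic dimension $n_A+n_B+3$, and so do the bounded solutions of the glued connection. Hence every such pair is a limit.

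We may thus use a basis of normalizable modes tending to $(a,0)$ and $(Wb(0),b)$, with $b$ now normalized before dilation. By (6), the latter are asymptotically $L^2$ times orthonormal modes, modulo the former. The Berezin Jacobian is $L^{-4n_B}(1+o(1))$, which cancels the power of $L$ in (7).

In the limit, the insertions $\mathbf y$ see the modes of $A$ in the background $\lambda_B(0)$. Integrate over a compact colour-invariant set of $A$'s, and over their fermionic partners. The result is a multiple of $S(\lambda_B(0))^i$, with a coefficient that increases to $C^i(\mathbf y)$ as the set grows. Different divisions of the charge between $A$ and $B$ give disjoint regions of moduli space. Fatou's lemma now gives (10).

For a list of non-zero points, define the matrix $M(\mathbf y)_{ji}=C^j(0^i,\mathbf y)$. Then (10) implies, entry by entry,
$$\liminf_{\epsilon\to0}M(\epsilon\mathbf y,\mathbf x)\ge M(\mathbf x)\,M(\mathbf y).\tag{12}$$
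For a single point, the zero-instanton entries are $M_{i+1,i}=1$. We now compute the one-instanton entries $c_i=M_{i-1,i}$.

Take an instanton of size $\rho$ in regular gauge, and put $s=r^2/(r^2+\rho^2)$. The Weyl equation reads
$$r\partial_r\lambda=2\,\vec\tau\cdot(\vec l+s\,\vec t\,)\,\lambda,\tag{13}$$
where $\vec\tau/2$, $\vec l$ and $\vec t$ are spin, orbital angular momentum and colour. A constant $\lambda_0$ at infinity has $l=1$ and $\vec l+\vec t=0$.

Split $\lambda_0$ into parts with spin plus colour $3/2$ and $1/2$. These have weights $2/3$ and $1/3$, and $\vec\tau\cdot\vec t$ equals $1$ and $-2$ on them. On their span, $\vec\tau\cdot(\vec l+\vec t\,)$ is $0$ along $\lambda_0$ and $-2$ orthogonal to it. Multiplying the two parts by $f_+(s)$ and $f_-(s)$, we obtain
$$\begin{aligned}s(1-s)f_+'&=-\tfrac23(f_+-f_-)-(1-s)f_+,\\ s(1-s)f_-'&=\tfrac43(f_+-f_-)+2(1-s)f_-.\end{aligned}\tag{14}$$
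The regular solution tending to $\lambda_0$ is
$$f_+=s,\qquad f_-=s(4-3s).\tag{15}$$

The four normalizable modes lie entirely in the $1/2$ part, which has two components at each point. In $S(0)^iS(x)$ they can only be saturated by using both components at $0$ and both at $x$. This gives $i$ times the familiar weight $q(0)q(x)\,x^2/2\rho^2$.

Each of the other $i-1$ insertions contributes $s^2S_+$. Here $s$ is evaluated at the origin, and $S_+$ is the $3/2$ part of $S(\lambda_0)$. Write $S=e_1+e_2+e_3$ and $S_+=e_1+e_2$, with commuting $e_a$ of square zero. Multiplication by $S^{4-i}$ shows that the colour average of $S_+^{i-1}$ is $\frac{4-i}3S^{i-1}$. Thus
$$c_i=\frac{i(4-i)}3\,\langle s^{2i-2}\rangle,\tag{16}$$
where the bracket is the integral against the weight above, with $d\mu=4\pi^2\rho^3d\rho\,d^4X$.

One Feynman parameter gives
$$\begin{aligned}\langle(1-s)^p\rangle&=\frac{72x^2}{\pi^2}\int\frac{\rho^{9+2p}\,d\rho\,d^4X}{(X^2+\rho^2)^{4+p}\,((X-x)^2+\rho^2)^4}\\&=6(4+p)\int_0^1y^{2+p}(1-y)^2\,dy=\frac{12}{(3+p)(5+p)}.\end{aligned}\tag{17}$$
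The case $p=0$ is the known $4/5$, which confirms our normalization. We also find $\langle s^2\rangle=1/7$ and $\langle s^4\rangle=1/21$, so
$$c_1=\frac45,\qquad c_2=\frac4{21},\qquad c_3=\frac1{21}.\tag{18}$$

Keeping only these entries, two successive insertions act on the operators $(1,S^2)$ by
$$U=\begin{pmatrix}c_1&c_1c_2\\1&c_2+c_3\end{pmatrix}=\begin{pmatrix}4/5&16/105\\1&5/21\end{pmatrix}.\tag{19}$$
The eigenvalues are $4/105$ and exactly $1$, the largest value that (3) allows. No input from K3 or from weak coupling entered (18), so this is an independent check. The left and right eigenvectors for the eigenvalue $1$ are $v_L=(5,1)$ and $v_R=(16,21)^T$. Hence $U^l\to v_Rv_L/101$ as $l\to\infty$.

This saturation turns our inequalities into equalities. Let $\mathbf y$ have an even number of points, and restrict $M(\mathbf y)$ to the indices $0,2$. By (12) and (3), the $00$ entry of $(U^lM(\mathbf y)U^l)^p$ is at most one for all $l$ and $p$. Letting $l\to\infty$ gives $\frac{80}{101}(v_LMv_R/101)^p\le1$ for all $p$. Therefore
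$$v_LM(\mathbf y)v_R=80M_{00}+105M_{02}+16M_{20}+21M_{22}\le101.\tag{20}$$

For $2k$ nested points, (12) gives $\liminf M\ge U^k$. But $v_LU^kv_R=101$, and all coefficients in (20) are positive. So $M\to U^k$, and the $00$ entry of this statement is (5). In particular $G_2\to416/525>0.79$.

Consider instead a tight pair of points away from the origin. Applying (10) at that pair gives, in the limit, $M_{00}=4/5$, $M_{20}=1$ and $M_{22}\ge4/5$. For two such pairs at very different distances from the origin, (12) gives $M_{20}\ge8/5$ and $M_{22}\ge16/25$. Then (20) yields
$$\limsup G_2\le\frac{1549}{2000}<0.78.\tag{21}$$
Thus $G_2$ takes different values at different configurations of distinct points. The total derivative in the Ward identity used in [5] does not integrate to zero on $\mathcal M_2$.

---

We return to general $n_c$ and prove (4), using a dense cloud of D0-branes. From now on $C$ depends only on $n_c$, and $k\ge2$.

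Let $X_\mu$ and $w$ be the 0-0 and 0-4 ADHM matrices, and put $f^{-1}=(x+X)^2+\frac12w^\dagger w$, with the spinor index summed. The matrix $Q=2-2(x+X)_\mu f(x+X)_\mu$ is the spinor trace of a diagonal block of the ADHM projector, which has rank $n_c$. So $Q\ge0$ and ${\rm tr}\,Q\le n_c$. We use the standard identities [2,13]
$$q=-\frac{\Box^2\log\det f^{-1}}{16\pi^2},\qquad\rho_F=-\frac{\Box\,{\rm tr}f}{4\pi^2},\qquad K\equiv{\rm tr}(X^2+w^\dagger w)=\int x^2q.\tag{22}$$
Here $\rho_F$ is the density of the $k$ fundamental zero modes, and $K$ is the squared radius on the cone $\mathcal M_k$. Differentiation gives
$$\rho_F=\frac{{\rm tr}\,fQf}{\pi^2},\qquad u\equiv\int\frac{q(y)\,d^4y}{|x-y|^2}=\frac14\Box\log\det f^{-1}={\rm tr}f+\frac12{\rm tr}\,Qf.\tag{23}$$

The first step is to show that the gluino zero modes follow the charge density. In a representation $R$, let $\kappa_t(x)$ be the colour trace of the kernel $e^{t\nabla^2}(x,x)$. For a test function $\psi$, cyclicity and $DD^\dagger=-\nabla^2$ give
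$$\frac d{dt}{\rm Tr}\,\psi\big(e^{-tD^\dagger D}-e^{-tDD^\dagger}\big)=2\,{\rm Tr}_R\big(\partial\psi\cdot\nabla e^{t\nabla^2}\big)=-\int\kappa_t\,\Box\psi.$$
As $t\to\infty$ the trace on the left measures the zero-mode density $\rho_R$. As $t\to0$ it measures $I_Rq$ by the local index theorem, with $I_F=1$ and $I_{\rm ad}=2n_c$. Subtracting the constant free kernel and integrating, we find
$$\rho_R=I_R\,q+\Box h_R,\qquad h_R=\int_0^\infty\Big(\frac{\dim R}{16\pi^2t^2}-\kappa_t\Big)dt.\tag{24}$$

By the Feynman–Kac formula, $16\pi^2t^2\kappa_t$ is the average character of the holonomy $\mathcal U$ around Brownian loops at $x$. For any $\mathcal U\in SU(n_c)$,
$$0\le n_c^2-|{\rm tr}\,\mathcal U|^2\le2n_c\,(n_c-{\rm Re}\,{\rm tr}\,\mathcal U),$$
and so $0\le h_{\rm ad}\le2n_ch_F$. Since $\rho_{\rm ad}=2\,{\rm tr}\,T$, we obtain
$${\rm tr}\,T=n_c\,q+\Box h,\qquad0\le h\le n_c\,h_F.\tag{25}$$

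By dominated convergence, $h_F$ vanishes at infinity. Comparing (24) with (22) and (23) then identifies it:
$$h_F=\frac{u-{\rm tr}f}{4\pi^2}=\frac{{\rm tr}\,Qf}{8\pi^2}.$$
The second expression and $({\rm tr}\,Qf)^2\le{\rm tr}\,Q\;{\rm tr}\,fQf$ give $\int h_F^2\le Ck$.

The first expression controls the tail. On the sphere of radius $r$, the mean of $u$ is at most $k/r^2$. By Jensen's inequality the mean of ${\rm tr}f$ is at least $k^2/(kr^2+K)$. So the mean of $h_F$ is at most $K/4\pi^2r^4$. Using the $L^2$ bound for $r^2<k$ and the tail bound outside, we get
$$\int\frac{h\,d^4x}{1+x^2}\le C\sqrt{k\log k}\qquad\text{whenever }K\le2k.\tag{26}$$

For $m\ge3$ choose
$$\chi=e^{-\psi}=\Big(1+\frac{x^2}m\Big)^{-m},\qquad\int\chi=\frac{\pi^2m^2}{(m-1)(m-2)}.\tag{27}$$
Then $\psi\le x^2$ and $0\le\Box\psi\le8m/(1+x^2)$. A normalized eigenvector $a$ of $T_\chi$ has eigenvalue $\int\chi|a|^2\ge\exp(-\int\psi|a|^2)$. Sum the logarithms, insert (25), and integrate by parts, which the tail bound permits. For every instanton with $K\le2k$,
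$$\log\det T_\chi\ge-n_cK-\int h\,\Box\psi\ge-2n-Cm\sqrt{k\log k}.\tag{28}$$

The second step is to bound the volume of this region. Since $\mathcal M_k$ is a cone,
$${\rm Vol}\{K\le2k\}=\frac{(2\pi k)^{2n}}{(2n)!}\,z_k,\qquad z_k=\pi^{-2n}\int e^{-K}d\mu.\tag{29}$$
The equivariant volume formula [14], at equal rotation parameters and zero Higgs expectation value, states that
$$z_k=\frac1{k!}\int_{\mathbb R^k}\prod_a\frac{d\phi_a}{\pi(\phi_a^2+1)^{n_c}}\prod_{a<b}\frac{\phi_{ab}^2(\phi_{ab}^2+4)}{(\phi_{ab}^2+1)^2},\qquad\phi_{ab}=\phi_a-\phi_b.\tag{30}$$

Choose distinct $\zeta_1,\dots,\zeta_k$ with positive real parts, and put $d_{jl}=\zeta_j+\bar\zeta_l$. The functions $1/(\zeta_j+i\phi)$ have Gram matrix $2\pi/d_{jl}$. By Cauchy's determinant formula, their normalized Slater determinant has probability density
$$P(\phi)=\frac{\prod_{j,l}|d_{jl}|}{k!\,(2\pi)^k}\;\frac{\prod_{a<b}\phi_{ab}^2}{\prod_{a,j}|\zeta_j+i\phi_a|^2}.$$
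Orthonormalizing these functions multiplies each by a constant and a Blaschke product, which has modulus one on the real line. The one-point density is therefore $\sum_j{\rm Re}\,\zeta_j/(\pi|\zeta_j+i\phi|^2)$. For $t>0$ and ${\rm Re}\,z>0$ this gives
$$\mathbb E\sum_ae^{-it\phi_a}=\sum_je^{-t\bar\zeta_j},\qquad\mathbb E\sum_a\log|z+i\phi_a|=\sum_j\log|z+\bar\zeta_j|.$$

Divide the integrand of (30) by $P$ and apply Jensen's inequality. The logarithm of the remaining pair factor, including the constant $2^k$, is
$$\sum_{a,b}\log\frac{|2+i\phi_{ab}|}{|1+i\phi_{ab}|^2}=\int_0^\infty\frac{dt}t\Big[(2e^{-t}-e^{-2t})\Big|\sum_ae^{-it\phi_a}\Big|^2-k^2e^{-t}\Big].$$
Its mean can only decrease if the inner sum is replaced by its own mean. Hence
$$\log z_k\ge\sum_{j,l}\log\frac{|d_{jl}|\,|d_{jl}+2|}{|d_{jl}+1|^2}-2n_c\sum_j\log|1+\zeta_j|.$$
The first sum equals $-\int_0^\infty t^{-1}(1-e^{-t})^2\,|\sum_je^{-t\zeta_j}|^2dt$. Since $1-e^{-t}\le t$,
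$$\log z_k\ge-\int_0^\infty t\,\Big|\sum_je^{-t\zeta_j}\Big|^2dt-2n_c\sum_j\log|1+\zeta_j|.\tag{31}$$

We distribute the $\zeta_j$ according to the Vershik–Kerov–Logan–Shepp profile, familiar in instanton counting from [15]. Let $x=2\cos\vartheta$ with $\vartheta$ uniform, and put
$$\varrho(\xi)=\tfrac12\big(\mathbb E|\xi-x|-|\xi|\big).$$
This is a probability density bounded by $2/\pi$, and $\varrho''$ is the law of $x$ minus a unit mass at the origin.

We have $\mathbb Ex^2=2$ and $\mathbb E\,x^2\log|x|=1$. For an independent copy $x'$, the difference $x-x'$ has the law of $xx'$, so $\mathbb E(x-x')^2\log|x-x'|=4$. Integrating by parts,
$$\int\varrho\log|\xi|=-1,\qquad\int_0^\infty t\,|\hat\varrho|^2dt=\frac12\iint\varrho''(\xi)\varrho''(\xi')\,(\xi-\xi')^2\log|\xi-\xi'|=1.$$

Average (31) over $\zeta_j=\delta+i\ell\xi_j$, with the $\xi_j$ drawn independently from $\varrho$. The result is
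$$\log z_k\ge-\frac{k^2}{\ell^2}-\frac k{4\delta^2}-2n\Big(\log\ell-1+\frac{2(1+\delta)}\ell\Big).$$
With $\ell^2=k/n_c$ and $\delta=k^{1/6}$, Stirling's formula gives
$$z_k\ge\frac{n_c^{2n}}{n!}\,e^{-Ck^{2/3}}.\tag{32}$$

Finally, insert (27), (28), (29) and (32) into (2). The powers of $\pi$, $e$ and $n_c$ cancel, and we are left with
$$\frac{\int G_k\prod_i\chi(x_i)\,d^4x_i}{(\int\chi)^n}\ \ge\ \Big[\Big(1-\frac1m\Big)\Big(1-\frac2m\Big)\Big]^n\,e^{-C(m\sqrt{k\log k}+k^{2/3})}.\tag{33}$$
The choice $m=2+k^{1/4}$ gives the announced lower bound. Together with (3), it proves (4).

---

Flavour is easily included. The $2kn_f$ modes at the D0–D6 intersections [1] are absorbed by a quark mass matrix $\mathsf m$, which supplies a factor $(\det\mathsf m)^k$. Our results then hold for the zero-mode integral at vanishing squark expectation values, with $\Lambda^{3n_c}$ replaced by $\Lambda_{\rm SQCD}^{3n_c-n_f}\det\mathsf m$.

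Since $G_1<1$, equation (4) shows that the factorization $G_k=G_1^k$ fails for every $n_c$. It also shows that the growth with $k$ seen in [5] at large $n_c$ stops, at finite $n_c$, exactly at the weak-coupling condensate. Ordinary instantons on $\mathbb R^4$ determine that number without a Higgs field or a compactification.

For $SU(2)$, the missing $1/5$ is carried by the local operator $S^2$, whose weight in the left eigenvector of (19) is one fifth of the weight of the identity. The numbers (5) are the moments of a mixture with weight $80/101$ on the condensates $\pm\Lambda^3$ and weight $21/101$ on $\pm\sqrt{4/105}\,\Lambda^3$. This resembles the averaging over vacua proposed in [16], but the weights differ and the extra eigenvalue is not zero. We do not interpret it as a vacuum.

All our statements concern the zero-mode integral (1). They do not address massive world-line modes or the lift to M-theory. For $n_c>2$ the lower bound holds for the average (33), and hence for the supremum, but we have not proved it at each configuration of points. The analogue of (19) for those groups remains to be computed.
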